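\documentclass[11pt]{amsart}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\gT}{\mathbf T}
\DeclareMathOperator{\pen}{pen}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{ex}{Example}
\newtheorem{proc}{Procedure}

\begin{document}
\title[A short proof of estimator selection]{A short proof of Baraud's theorem on estimator selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraud proved that one observation of a random measure can serve both to build estimators of its intensity and to select among them, with an oracle-type inequality for the Hellinger loss. We give a short and self-contained proof, for the same selection rule, under the same assumptions and with the same constants. The bias and the variance of the underlying test are both read from one triangle in the plane, which also gives the optimal constant in the second moment bound. For selection through discrete sets, the peeling argument is replaced by a single union bound that factorizes.
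\end{abstract}
\maketitle

\section{Introduction}

Let $N_1,\ldots,N_k$ be independent random measures on measured spaces $(\X_i,\A_i,\mu_i)$. We view them as a single random measure $N$ on the disjoint union $(\X,\A,\mu)$ of these spaces, and we suppose that
\[
\E[N(A)]=\int_A s\,d\mu\qquad\text{for all }A\in\A.
\]
The unknown intensity $s$ lies in a given subset $\LL_0$ of the cone $\LL$ of nonnegative integrable functions. The loss is the square of the distance $H$ given by
\[
H^2(t,t')=\frac12\int\big(\sqrt t-\sqrt{t'}\big)^2d\mu .
\]
Three standard situations are covered.

\begin{ex}[Density]\label{ex1}
The variables $X_1,\ldots,X_n$ are i.i.d.\ with density $s$, and $N=n^{-1}\sum_{i=1}^n\delta_{X_i}$.
\end{ex}

\begin{ex}[Marginals]\label{ex2}
The variables $X_1,\ldots,X_n$ are independent, $k=n$ and $N_i=\delta_{X_i}$. The restriction of $s$ to $\X_i$ is the density of $X_i$.
\end{ex}

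\begin{ex}[Poisson process]\label{ex3}
The measure $N$ is a Poisson process with mean measure $s\,d\mu$.
\end{ex}

Suppose that estimators $\hat s_\lambda$, $\lambda\in\Lambda$, have been computed from $N$, each with values in a union of models $S_m\subset\LL_0$. The main theorem of \citet{B11} states that a rule based on pairwise tests, which uses $N$ again, selects an estimator $\tilde s$ whose loss is, with high probability, at most of the order of
\[
\inf_{\lambda\in\Lambda}\big[H^2(s,\hat s_\lambda)+\pen(\hat s_\lambda)\big].
\]
The penalty depends on the models and not on the size of $\Lambda$. A companion theorem derives a similar bound from a Bernstein-type inequality and a discretization of the models. We prove these two results below as Theorems~\ref{th1} and~\ref{th2}. All references to \citet{B11} follow the numbering of its May 2009 arXiv version.

Estimation from tests goes back to \citet{LC73}. The selection device used here comes from \citet{Bi06} and \citet{BB09}, and the test is Baraud's. He analyses it through a variational formula for the Hellinger affinity, and the recent account of \citet{MBS25} follows the same computation. \citet{S14}, \citet{BBS17} and \citet{BB18} minimize other criteria built from this test, so their results concern other estimators. \citet{BMM15} give a short analysis of Birg\'e's device when the candidates are independent of the data used for testing, which is not assumed here.

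Our proof differs from the original one in three ways.
\begin{itemize}
\item The affinities and their approximations are not used. Each side of a triangle is at least as long as the difference of the other two, and at least as long as the altitude from either of its endpoints. The first fact bounds the bias of the test and the second bounds its variance. The latter replaces the computation of Section~8.4 in \citet{B11} and lowers its constant from $3$ to the optimal value $1$.
\item The estimators that defeat a given candidate all lie in one ball centered at $s$. Theorem~\ref{th1} follows from this inclusion in two lines, without distinction of cases, and the constants are computed only afterwards.
\item The dyadic peeling of Lemma~1 in \citet{B11} disappears. We let each point contribute its own loss to the deviation threshold, and the union bound over pairs of points becomes the square of a single sum.
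\end{itemize}
The overall plan for Theorem~\ref{th1} remains that of Baraud and Birg\'e, and we do not present it as new. In particular, identity~\eqref{rem} below is the difference of two instances of Baraud's Proposition~2, and the union bound over pairs of models is his. For that theorem the gain is a shorter route within the same plan, while the variance computation and the peeling are replaced by different arguments. Weighted union bounds in the spirit of ours appear in \citet{BC91} and, with weights localized by the loss, in \citet{Z06}. We have not seen the planar argument or the optimal second moment bound elsewhere.

Section~\ref{s2} introduces the test and proves its two properties. The selection theorems are stated in Section~\ref{s3} and proved in Section~\ref{s4}. No result of the papers above is used.

Throughout, $\B(s,y)=\{t\in\LL_0,\ H(s,t)\le y\}$, $|E|$ is the cardinality of $E$, and $\|\cdot\|$ is the Euclidean norm of $\R^2$. For a set that is not measurable, $\P$ stands for outer probability. We fix $z\in(0,1-1/\sqrt2)$ and set
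\[
\kappa=z+\frac1{\sqrt2}<1,\qquad \beta=\sqrt{\frac{1+\kappa}{1-\kappa}}.
\]

\section{Basic formulas and a triangle}\label{s2}

Given $t,t'\in\LL_0$, let
\[
r=\frac{t+t'}2,\qquad \psi=\frac{\sqrt{t'}-\sqrt t}{2\sqrt r},
\]
with the convention $0/0=0$. For a finite measure $\nu$ on $\X$, put
\[
T(\nu,t,t')=\int\psi\,d\nu+\int\Big(\psi r-\frac{t'-t}2\Big)d\mu .
\]
The quantity $T(N,t,t')$ is the statistic of Section~2.2 in \citet{B11}, with its terms collected. Its random error is
\[
Z(N,t,t')=T(N,t,t')-T(s\,d\mu,t,t')=\int\psi\,dN-\int\psi s\,d\mu .
\]

\begin{prop}\label{tri}
For all $t,t'\in\LL_0$, we have $|\psi|\le1/\sqrt2$,
\begin{equation}\label{bias}
T(s\,d\mu,t,t')\le\Big(1+\frac1{\sqrt2}\Big)H^2(s,t)-\Big(1-\frac1{\sqrt2}\Big)H^2(s,t')
\end{equation}
and
\begin{equation}\label{var}
\int\psi^2s\,d\mu\le H^2(s,t)+H^2(s,t').
\end{equation}
\end{prop}

\begin{proof}
At each point of $\X$, consider the triangle with vertices $0$, $P=(\sqrt s,\sqrt s)$ and $Q=(\sqrt t,\sqrt{t'})$. Then $\|P\|^2=2s$, $\|Q\|^2=2r$ and
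\[
\frac12\int\|P-Q\|^2d\mu=H^2(s,t)+H^2(s,t').
\]
If $Q\neq0$, then $\psi$ is the sine of the angle from the diagonal to $Q$. As $Q$ lies in the first quadrant, $|\psi|\le1/\sqrt2$. The side $\|P-Q\|$ is at least $\big|\|P\|-\|Q\|\big|$, and at least the distance $|\psi|\,\|P\|$ from $P$ to the line $\R Q$. In other words,
\begin{equation}\label{sides}
\big(\sqrt s-\sqrt r\big)^2\le\tfrac12\|P-Q\|^2\qquad\text{and}\qquad\psi^2s\le\tfrac12\|P-Q\|^2 .
\end{equation}
All this remains true if $Q=0$, since $\psi=0$ there. The second inequality integrates to~\eqref{var}. Next, $\psi(s+r)=\sqrt s\,(\sqrt{t'}-\sqrt t)+\psi(\sqrt s-\sqrt r)^2$, so that
\begin{equation}\label{rem}
T(s\,d\mu,t,t')=H^2(s,t)-H^2(s,t')+\int\psi\,\big(\sqrt s-\sqrt r\big)^2d\mu ,
\end{equation}
and the first inequality in~\eqref{sides} gives~\eqref{bias}.
\end{proof}

Only~\eqref{bias} is needed for Theorem~\ref{th1}. The constant in~\eqref{var} cannot be lowered: for $\LL_0=\LL$, $\int s\,d\mu>0$, $t=(1-\varepsilon)^2s$ and $t'=(1+\varepsilon)^2s$ with $0<\varepsilon<1$, the ratio of the two sides is $1/(1+\varepsilon^2)$. For comparison, Proposition~3 in \citet{BB18}, which does not require $s$ to exist, has the constant $(3+2\sqrt2)/2$ in our normalization.

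\section{The main results}\label{s3}

The index sets $\M$ and $\Lambda$ are at most countable, $\tau$ is a positive number, and $\{\Delta_m,\ m\in\M\}$ are weights such that
\[
\Delta_m\ge1\quad\text{for all }m\in\M,\qquad\Sigma=\sum_{m\in\M}e^{-\Delta_m}<+\infty .
\]

\subsection{Direct selection}

Let $\{S_m,\ m\in\M\}$ be nonempty subsets of $\LL_0$ with union $\bS$. Let $\F=\{\hat s_\lambda,\ \lambda\in\Lambda\}$ be a family of estimators with values in $\bS$, depending on $N$ in an arbitrary way.

\begin{proc}\label{P1}
Given $\pen:\bS\to\R_+$, set for $t,t'\in\F$
\begin{align*}
\gT(t,t')&=T(N,t,t')+\pen(t)-\pen(t'),\\
\D(t)&=\sup\big\{H^2(t,t'),\ t'\in\F,\ \gT(t,t')\ge0\big\}.
\end{align*}
Choose any $\hat\lambda$ such that $\D(\hat s_{\hat\lambda})\le\D(t)+\tau$ for all $t\in\F$, and put $\tilde s=\hat s_{\hat\lambda}$.
\end{proc}

This is Baraud's Procedure~1. We allow $t'=t$ in the supremum, which reproduces his convention that $\D(t)=0$ when no other estimator defeats $t$.

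\begin{ass}\label{A1}
There are positive numbers $\gamma$ and $d_m$, $m\in\M$, such that, whenever $m,m'\in\M$, $\xi>0$ and $y^2\ge\tau(d_m\vee d_{m'}+\xi)$,
\[
\P\bigg[\sup_{(t,t')\in S_m\times S_{m'}}\frac{Z(N,t,t')}{[H^2(s,t)+H^2(s,t')]\vee y^2}\ge z\bigg]\le\gamma e^{-\xi}.
\]
\end{ass}

\begin{thm}[\citealp{B11}, Theorem~1]\label{th1}
Suppose that Assumption~\ref{A1} holds and that
\begin{equation}\label{pen}
\pen(t)\ge z\tau\inf\{d_m+\Delta_m,\ m\in\M,\ t\in S_m\}\qquad\text{for all }t\in\bS.
\end{equation}
Then, for every $\xi>0$, the output of Procedure~\ref{P1} satisfies
\[
\P\Big[H^2(s,\tilde s)\ge C_1\inf_{\lambda\in\Lambda}\big[H^2(s,\hat s_\lambda)+\pen(\hat s_\lambda)\big]+C_2\tau\xi\Big]\le\big(\gamma\Sigma^2e^{-\xi}\big)\wedge1,
\]
where
\[
C_1=(2+\beta)\max\Big\{2+\beta,\ \frac2{\sqrt{1-\kappa^2}}+\frac1{z(1+\beta)}\Big\},\qquad
C_2=\frac{z(2+\beta)}{\sqrt{1-\kappa^2}}.
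\]
\end{thm}

These are the original constants. The proof is in Section~\ref{p1}. Integrating over $\xi$ gives the risk bound
\[
\E\big[H^2(s,\tilde s)\big]\le C_1\E\Big[\inf_{\lambda\in\Lambda}\big[H^2(s,\hat s_\lambda)+\pen(\hat s_\lambda)\big]\Big]+C_2\tau\gamma\Sigma^2 .
\]

\subsection{Indirect selection}

The estimators $\hat s_\lambda$ may now take any values in $\LL_0$, and the error $Z$ is controlled only for one pair at a time.

\begin{ass}\label{A2}
There are $a>0$ and $b,c\ge0$ such that, for all $y,\xi>0$ and $t,t'\in\B(s,y)$,
\[
\P\big[Z(N,t,t')>\xi\big]\le b\exp\Big[-\frac{a\xi^2}{y^2+c\xi}\Big].
\]
\end{ass}

\begin{prop}\label{exs}
In Examples~\ref{ex1}, \ref{ex2} and~\ref{ex3}, Assumption~\ref{A2} is satisfied with $b=1$ and $c=\sqrt2/12$. One can take $a=n/4$ in the first example and $a=1/4$ in the other two.
\end{prop}

The proof is in Section~\ref{p3}. For Examples~\ref{ex2} and~\ref{ex3}, this improves on Proposition~3 in \citet{B11}. It does so for Example~\ref{ex1} as well, once the values printed there are corrected to $a=n/6$ and $c=\sqrt2/6$, which is the scaling of an error of order $n^{-1/2}$.

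Let $\{\cS_m,\ m\in\M\}$ be nonempty subsets of $\LL_0$, with union $\cS$, that are discrete in the following sense.

\begin{ass}\label{A3}
There are numbers $M>0$ and $\eta_m\ge1/2$, $m\in\M$, such that
\[
\big|\cS_m\cap\B(s,x\sqrt\tau)\big|\le Me^{x^2/2}\qquad\text{for all }m\in\M\text{ and }x\ge2\eta_m .
\]
\end{ass}

\begin{proc}\label{P2}
Given $\pen:\cS\to\R_+$, let $A(t)=\inf_{u\in\cS}[H^2(t,u)+\pen(u)]$. For each $\lambda$, pick $\tilde s_\lambda\in\cS$ with
\[
H^2(\hat s_\lambda,\tilde s_\lambda)+\pen(\tilde s_\lambda)\le A(\hat s_\lambda)+\tau .
\]
Let $t^*$ be the output of Procedure~\ref{P1} for the family $\{\tilde s_\lambda,\ \lambda\in\Lambda\}$. Choose any $\hat\lambda$ such that $H^2(\hat s_{\hat\lambda},t^*)\le H^2(\hat s_\lambda,t^*)+\tau$ for all $\lambda$, and put $\tilde s=\hat s_{\hat\lambda}$.
\end{proc}

\begin{thm}\label{th2}
Suppose that Assumptions~\ref{A2} and~\ref{A3} hold with $\tau\ge2(1+cz)/(az^2)$, and that
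\begin{equation}\label{pen2}
\pen(t)\ge z\tau\inf\{4\eta_m^2+\Delta_m,\ m\in\M,\ t\in\cS_m\}\qquad\text{for all }t\in\cS.
\end{equation}
Let $C=6(2C_1+1)(1+1/z)$. Then, for every $\xi>0$, the output of Procedure~\ref{P2} satisfies
\[
\P\Big[H^2(s,\tilde s)\ge C\Big(\inf_{\lambda\in\Lambda}\big[H^2(s,\hat s_\lambda)+A(\hat s_\lambda)\big]+\tau\xi\Big)\Big]\le\big(bM^2\Sigma^2e^{-\xi}\big)\wedge1 .
\]
Consequently,
\[
\E\big[H^2(s,\tilde s)\big]\le C\,\E\Big[\inf_{\lambda\in\Lambda}\big[H^2(s,\hat s_\lambda)+A(\hat s_\lambda)\big]\Big]+C\tau bM^2\Sigma^2 .
\]
\end{thm}

Theorem~2 in \citet{B11} is the case $\tau=4(2+cz)/(az^2)$. The proof is in Section~\ref{p2}. When the $\cS_m$ are nets, we obtain the bound in terms of metric dimensions announced in the introduction of that paper.

\begin{cor}\label{cor}
Suppose that Assumption~\ref{A2} holds, that $\tau\ge2(1+cz)/(az^2)$, and that $\hat s_\lambda\in S_{\hat m(\lambda)}$ for some possibly random index $\hat m(\lambda)$. Given $D_m\ge0$, put $\eta_m^2=2(D_m\vee1/8)$ and $\varepsilon_m=\eta_m\sqrt\tau$. Suppose that each point of $S_m$ is within $\varepsilon_m$ of a point of $\cS_m$, and that
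\[
|\cS_m\cap\B(s,y)|\le M\exp\big[D_m(y/\varepsilon_m)^2\big]\qquad\text{for all }y\ge2\varepsilon_m .
\]
If \eqref{pen2} is an equality, the output of Procedure~\ref{P2} satisfies
\[
\E\big[H^2(s,\tilde s)\big]\le C(5+bM^2\Sigma^2)\inf_{\lambda\in\Lambda}\E\Big[H^2(s,\hat s_\lambda)+\tau\big(D_{\hat m(\lambda)}\vee\Delta_{\hat m(\lambda)}\big)\Big].
\]
\end{cor}

\section{Proofs}\label{s4}

We abbreviate $H(s,t)$ to $h(t)$.

\subsection{Proof of Theorem~\ref{th1}}\label{p1}

Set $v_m(t)=h^2(t)+\tau(d_m+\Delta_m)$, and let $\Omega_\xi$ be the event on which
\begin{equation}\label{event}
Z(N,t,t')\le z\big[v_m(t)+v_{m'}(t')+\tau\xi\big]
\end{equation}
for all $m,m'\in\M$ and all $(t,t')\in S_m\times S_{m'}$. Apply Assumption~\ref{A1} with $\xi+\Delta_m+\Delta_{m'}$ in place of $\xi$ and with $y^2=\tau(d_m+d_{m'}+\Delta_m+\Delta_{m'}+\xi)$. Summing over $(m,m')$ gives $\P(\Omega_\xi^c)\le\gamma\Sigma^2e^{-\xi}$.

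We now work on $\Omega_\xi$. Fix $t\in\F$ and define $R\ge0$ by
\[
(1-\kappa)R^2=(1+\kappa)h^2(t)+2\pen(t)+z\tau\xi .
\]
Adding \eqref{bias} to \eqref{event}, taking the infimum over $m,m'$ and using~\eqref{pen}, we get
\[
\gT(t,t')\le(1-\kappa)\big[R^2-h^2(t')\big]\qquad\text{for all }t'\in\F .
\]
Every $t'$ that enters $\D(t)$ therefore lies in $\B(s,R)$, whence $\D(t)\le(h(t)+R)^2$. Since $\gT$ is antisymmetric, $H^2(t,\tilde s)\le\D(t)\vee\D(\tilde s)\le\D(t)+\tau$. Thus
\begin{equation}\label{ball}
h(\tilde s)\le h(t)+\sqrt{(h(t)+R)^2+\tau}.
\end{equation}

It only remains to read off the constants. We use $(u+w)^2/(1+\theta)\le u^2+w^2/\theta$, first with $\theta=1+\beta$ and then with $\theta=\beta$:
\begin{align*}
\frac{h^2(\tilde s)}{2+\beta}&\le h^2(t)+\frac{(h(t)+R)^2+\tau}{1+\beta}\le2h^2(t)+\frac{R^2}\beta+\frac\tau{1+\beta}\\
&=(2+\beta)h^2(t)+\frac{2\pen(t)+z\tau\xi}{\sqrt{1-\kappa^2}}+\frac\tau{1+\beta}.
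\end{align*}
As $\Delta_m\ge1$, we have $\tau\le\pen(t)/z$. Hence, on $\Omega_\xi$,
\begin{equation}\label{det}
h^2(\tilde s)\le C_1\inf_{t\in\F}\big[h^2(t)+\pen(t)\big]+C_2\tau\xi .
\end{equation}
The event in the theorem is therefore contained in $\Omega_{\xi'}^c$ for every $\xi'\in(0,\xi)$, and we let $\xi'$ increase to $\xi$.\qed

\subsection{Proof of Theorem~\ref{th2}}\label{p2}

Define $v_m$ and $\Omega_\xi$ as above, with $S_m=\cS_m$ and $d_m=4\eta_m^2\ge1$. The derivation of~\eqref{det} on $\Omega_\xi$ did not use Assumption~\ref{A1}, so we bound $\P(\Omega_\xi^c)$ directly.

Given $t\in\cS_m$ and $t'\in\cS_{m'}$, put $y^2=v_m(t)+v_{m'}(t')+\tau\xi$. Both points belong to $\B(s,y)$. By Assumption~\ref{A2}, inequality~\eqref{event} fails for them with probability at most $b\exp[-az^2y^2/(1+cz)]\le be^{-2y^2/\tau}$. The sets $\cS_m$ are countable by Assumption~\ref{A3}, so
\[
\P(\Omega_\xi^c)\le be^{-2\xi}\bigg(\sum_{m\in\M}e^{-2\Delta_m}\sum_{t\in\cS_m}e^{-2(d_m+h^2(t)/\tau)}\bigg)^2 .
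\]
The number of $t\in\cS_m$ with $d_m+h^2(t)/\tau\le x$ is zero for $x<d_m$, and at most $Me^{x/2}$ for $x\ge d_m$. Since $e^{-2u}=\int_u^\infty2e^{-2x}dx$, the inner sum is at most $2M\int_1^\infty e^{-3x/2}dx\le M$. Hence $\P(\Omega_\xi^c)\le bM^2\Sigma^2e^{-\xi}$.

On $\Omega_\xi$, apply~\eqref{det} to the family $\{\tilde s_\lambda,\ \lambda\in\Lambda\}$. For every $\lambda$,
\begin{align*}
h^2(t^*)&\le C_1\big[h^2(\tilde s_\lambda)+\pen(\tilde s_\lambda)\big]+C_2\tau\xi\\
&\le2C_1\big[h^2(\hat s_\lambda)+A(\hat s_\lambda)+\tau\big]+C_2\tau\xi .
\end{align*}
The choice of $\hat\lambda$ and the triangle inequality give $h(\tilde s)\le2h(t^*)+h(\hat s_\lambda)+\sqrt\tau$, so that $h^2(\tilde s)\le6[h^2(t^*)+h^2(\hat s_\lambda)+\tau]$. Since $\tau\le A(\hat s_\lambda)/z$, we conclude that
\[
h^2(\tilde s)\le C\inf_{\lambda\in\Lambda}\big[h^2(\hat s_\lambda)+A(\hat s_\lambda)\big]+6C_2\tau\xi .
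\]
As $6C_2\le6C_1<C$, this proves the deviation bound. The risk bound follows by integrating over $\xi$.\qed

\subsection{Proof of Proposition~\ref{exs}}\label{p3}

Let $q=n$ in Example~\ref{ex1} and $q=1$ otherwise. For every bounded measurable function $f$,
\[
\log\E\Big[\exp\Big(q\int f\,dN\Big)\Big]\le q\int(e^f-1)s\,d\mu .
\]
In Examples~\ref{ex1} and~\ref{ex2}, this follows from independence and $\log(1+u)\le u$. In Example~\ref{ex3}, equality holds by Campbell's formula \citep[Section~3.2]{K93}.

The rest is Bernstein's classical argument. Let $t,t'\in\B(s,y)$ and $c=\sqrt2/12$. By Proposition~\ref{tri}, $|\psi|\le6c$ and $\int\psi^2s\,d\mu\le2y^2$. Take $f=\theta\psi$ with $0<\theta<1/(2c)$, and recall that $e^u-1-u\le u^2/[2(1-|u|/3)]$ for $|u|<3$. We obtain
\[
\log\E\big[e^{q\theta Z(N,t,t')}\big]\le q\int\big(e^{\theta\psi}-1-\theta\psi\big)s\,d\mu\le\frac{q\theta^2y^2}{1-2c\theta}.
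\]
Markov's inequality with $\theta=\xi/[2(y^2+c\xi)]$ gives
\[
\P\big[Z(N,t,t')>\xi\big]\le\exp\Big[-\frac{q\xi^2}{4(y^2+c\xi)}\Big],
\]
as required.\qed

\subsection{Proof of Corollary~\ref{cor}}

Assumption~\ref{A3} holds because $\eta_m\ge1/2$ and $D_m/\eta_m^2\le1/2$. For $m=\hat m(\lambda)$, the net property and the bound $\eta_m^2\le2(D_m\vee\Delta_m)$ give
\[
A(\hat s_\lambda)\le\tau\big[\eta_m^2+z(4\eta_m^2+\Delta_m)\big]\le(2+9z)\tau(D_m\vee\Delta_m)\le5\tau(D_m\vee\Delta_m).
\]
We insert this in the risk bound of Theorem~\ref{th2} and use $\Delta_m\ge1$ to absorb its last term.\qed

\end{document}
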